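\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vol}{{\rm vol}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\st}{{\rm st}}
\newcommand{\Be}{{\rm Beta}}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Prod}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp local stability of Mahler's inequality]
{Sharp local stability of Mahler's inequality: the cube and the Hanner polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exact minimal rate at which the volume product grows,
relative to its value at the cube $B_\infty^n$, as a symmetric convex
body leaves the cube in the Banach--Mazur distance. It is $2^{1-n}$ for
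$n\ne3$ and $1/6$ for $n=3$. At any Hanner polytope of large dimension,
the rate is twice the smallest relative volume of a cone over a facet of
the polytope or of its polar. The estimates hold in neighborhoods whose
radius is a fixed power of $1/n$.
\end{abstract}

\maketitle

\section{Introduction}

The volume product of an origin-symmetric convex body $K\subset\rn$,
$n\ge2$, is $\Prod(K)=\vol_n(K)\vol_n(K^*)$, where $K^*$ is the polar of
$K$. Mahler \cite{Ma} conjectured that
$$
\Prod(K)\ge\Prod(B_\infty^n)=4^n/n!.
$$
Equality holds for the \emph{Hanner polytopes}, which are obtained from
$[-1,1]$ by repeatedly forming products $H_1\times H_2$ and sums
$H_1\oplus H_2=\conv(H_1\times\{0\},\{0\}\times H_2)$.

The planar case is due to Mahler, and the three-dimensional case to Iriyeh
and Shibata \cite{IS}. A recent preprint of OpenAI \cite[Theorem 1.1]{O}
proves the inequality for all $n$, with equality exactly for the linear
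images of Hanner polytopes.

The local theory began with Nazarov, Petrov, Ryabogin and Zvavitch
\cite{NPRZ}, who showed that the cube is a strict local minimizer. Their
argument gives $\Prod(K)\ge\Prod(B_\infty^n)+c(n)\delta$ when
$\delta=d_{BM}(K,B_\infty^n)-1\le\delta(n)$, with unspecified positive
$c(n)$ and $\delta(n)$. Here $d_{BM}$ is the multiplicative Banach--Mazur
distance. Kim \cite{Ki} extended this to all Hanner polytopes.

Stability estimates are also known for zonoids \cite{BH}, in the plane
\cite{BMMR}, for unconditional bodies \cite{KZ}, and in dimension three
\cite{FHMRZ}. Shen and Dubovski \cite{SD} found the exact minimum of
$\Prod$ in a special family of cubes with added apices.

We determine the best constant in the theorem of \cite{NPRZ} and show
that $\delta(n)$ may be taken polynomially small. For a Hanner polytope
$H$, put
$$
\st(H)=\liminf_{d_{BM}(K,H)\to1+}\
\frac{\Prod(K)/\Prod(H)-1}{d_{BM}(K,H)-1},
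$$
where $K$ runs over origin-symmetric convex bodies. Let
$$
\kappa_n=2^{1-n}\quad(n\ne3),\qquad \kappa_3=1/6 .
$$

\begin{theorem}\label{t:cube}
There is an absolute constant $C$ with the following property. If $n\ge2$
and $K\subset\rn$ is an origin-symmetric convex body with
$\delta=d_{BM}(K,B_\infty^n)-1\le n^{-2C}$, then
\begin{equation}\label{e:main}
\Prod(K)\ge\Prod(B_\infty^n)\Big(1+\kappa_n\,\delta\,\big(1-n^C\sqrt\delta\,\big)\Big).
\end{equation}
The constant is optimal in every dimension: $\st(B_\infty^n)=\kappa_n$.
\end{theorem}

Let $m(H)$ be the least of the numbers $\vol_n(\conv(0,F))/\vol_n(P)$,
where $P$ is $H$ or $H^*$ and $F$ is a facet of $P$. For example,
$m(B_\infty^n)=2^{-n}$.

\begin{theorem}\label{t:hanner}
Let $H\subset\rn$, $n\ge2$, be a Hanner polytope.
\begin{enumerate}
\item[(i)] Inequality \eqref{e:main} holds with $H$ in place of
$B_\infty^n$ and $m(H)/(3n^2)$ in place of $\kappa_n$. Also,
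$\st(H)\le2m(H)$.
\item[(ii)] If $m(H)\le n^{-30}$, which is the case for every $H$ when
$n\ge10^6$, then it holds with $2m(H)$ in place of $\kappa_n$, and
$$
\st(H)=2m(H).
$$
\item[(iii)] If $n\ge300$, then $\st(H)\ge2^{1-n}$, with equality exactly
when $H$ or $H^*$ is a parallelepiped. For $n=3,4,5$, this inequality
fails for $H=B_1^{n-1}\times[-1,1]$.
\end{enumerate}
\end{theorem}

The proofs do not use \cite{O}. Combining them with \cite{O}, we get the
sharp first-order stability of Mahler's inequality.

\begin{corollary}
Let $n\in\{2,3\}$ or $n\ge300$. Then, as $\eps\to0+$,
$$
\sup\Big\{\min_H d_{BM}(K,H):\ \Prod(K)\le(1+\eps)\frac{4^n}{n!}\Big\}
=1+\frac{\eps}{\kappa_n}+o(\eps),
$$
where $K$ runs over origin-symmetric convex bodies and $H$ over Hanner
polytopes in $\rn$.
\end{corollary}

We do not determine the corresponding coefficient for $4\le n<300$. Also,
the Corollary uses compactness, so its error term is not explicit.

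As in \cite{NPRZ} and \cite{Ki}, we choose a position for $K$ and compare
$K$ and $K^*$ near dual faces, and as in \cite{Ki} we use centroids of
faces and induction on $H$. The difference is that we keep all the
first-order information, in the form of one convex function on each facet
of $H$ and $H^*$. This leads to sharp inequalities of Hermite--Hadamard
type. The vertex weights of triangulations used for the cube are familiar
from the theory of secondary polytopes \cite[Chapter 7]{GKZ}.\\

{\bf Notation}. We write $B_p^n$ for the unit ball of $\ell_p^n$. A Hanner
polytope $H$ is fixed, and $m=m(H)$. The norms with unit balls $H$, $H^*$,
$K$ are $\|\cdot\|$, $\|\cdot\|_*$, $\|\cdot\|_K$, and operator norms refer
to $\|\cdot\|$. Let $V$ and $W$ be the vertex sets of $H$ and $H^*$. For
$v\in V$ and $w\in W$, we write $v\sim w$ if $v\cdot w=1$, and we put
\begin{align*}
F_w&=\{x\in H:x\cdot w=1\},&\nu_w&=\vol_n(\conv(0,F_w))/\vol_n(H),\\
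G_v&=\{y\in H^*:v\cdot y=1\},&\mu_v&=\vol_n(\conv(0,G_v))/\vol_n(H^*),\\
c_w&=\sum_{v\sim w}2\mu_vv,& \Delta(y,w)&=1-c_w\cdot y\quad(y\in H^*),\\
c_v&=\sum_{w\sim v}2\nu_ww,& \Delta(x,v)&=1-x\cdot c_v\quad(x\in H).
\end{align*}
Mean values over $F_w$ and $G_v$ are denoted by $\E_w$ and $\E_v$. Every
statement about $H$ has a dual form for $H^*$, which we use freely. All
convex functions are assumed continuous.

\section{Auxiliary results}

\begin{lemma}\label{l:basic}
For all $v\in V$, $w\in W$ and $z\in\rn$,
\begin{equation}\label{e:frame}
v\cdot w=\pm1,\qquad c_w\cdot c_v=\frac{v\cdot w}n,\qquad
z=n\sum_{u\in V}\mu_u(z\cdot c_u)u .
\end{equation}
For $u\in V\setminus\{v\}$ and $x\in H$,
\begin{equation}\label{e:sep}
u\cdot c_v\le1-\frac1n,\qquad \|x-v\|\le2n\Delta(x,v).
\end{equation}
Finally, $2^{-n}\le m\le2^{-\sqrt n}$, and $m=2^{-n}$ only if $H$ or $H^*$
is a parallelepiped.
\end{lemma}

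\begin{proof}
If $H=H_1\times H_2$ with $\dim H_j=n_j$, then $V=V_1\times V_2$,
$W=W_1\cup W_2$, and
$$
\mu_{(v_1,v_2)}=\mu^1_{v_1}\mu^2_{v_2},\qquad
\nu_w=\frac{n_j}n\nu^j_w\quad(w\in W_j).
$$
For sums the roles of $(V,\mu)$ and $(W,\nu)$ are exchanged. By induction,
all vertices lie in $\{0,\pm1\}^n$, $H$ is invariant under sign changes,
$v\cdot w=\pm1$, and the numbers $p_i=\sum_v\mu_vv_i^2$,
$q_i=\sum_w\nu_ww_i^2$ satisfy $p_iq_i=1/n$. In particular,
$\sum_{w\sim v}2\nu_w=1$, so $c_v$ lies in the relative interior of $G_v$.
Sign invariance gives $c_v=\sum_w\nu_w(v\cdot w)w=(q_iv_i)_i$ and
$c_w=(p_iw_i)_i$, and \eqref{e:frame} follows.

For $u\ne v$, the sum $1-u\cdot c_v=\sum_iq_iv_i(v_i-u_i)$ is positive, and
each nonzero term in it is at least $q_i\ge1/n$. This proves the first
part of \eqref{e:sep}, and the second part when $x$ is a vertex. The
general case follows by convexity.

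Since $\sum p_i\sum q_i\ge n$, some vertex of $H$ or $H^*$ has at least
$\sqrt n$ nonzero coordinates. Its images under sign changes have equal
weights, so $m\le2^{-\sqrt n}$. The remaining assertions follow by
induction from $n_1/n\ge2^{-n_2}$, which is strict unless $n_1=n_2=1$.
\end{proof}

\begin{lemma}\label{l:frame}
Let $0\le\mu'_v\le\mu_v$ and $\sum_v\mu_v'\ge1-\frac1{2n}$. Then there are
linear functionals $\zeta_v=-\zeta_{-v}$ such that
$|\zeta_v(z)|\le2n\|z\|$ and $z=\sum_v\mu_v'\zeta_v(z)v$ for all $z$.
\end{lemma}

\begin{proof}
By \eqref{e:frame}, the operator $Tz=n\sum_v\mu'_v(z\cdot c_v)v$ satisfies
$\|T-I\|\le1/2$. Take $\zeta_v(z)=nT^{-1}z\cdot c_v$.
\end{proof}

Let $U(P)$ be a uniform random point of a polytope $P$. If $k=\dim P\ge1$
and $x\in P$, let $\xi(P,x)$ be a uniform point of a facet $F$ of $P$
chosen with probability $\vol_k(\conv(x,F))/\vol_k(P)$. The law of
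$\xi(P,x)$ depends affinely on $x$, and
\begin{equation}\label{e:polar}
U(P)\overset{d}{=}(1-R)x+R\,\xi(P,x),
\end{equation}
where $R$ is independent of $\xi(P,x)$ and has the law $\Be(k,1)$.

For a random point $X\in H$ and a probability vector $\omega$ on $V$, we
write $X\prec_j\omega$ if there is a random probability vector $\lambda$ on
$V$ such that
$$
X\overset{d}{=}\sum_v\lambda_vv,\qquad \E\lambda_v=\omega_v,\qquad
\E\lambda_v^2\le(3/2)^j\mu_v^{1/4}\omega_v .
$$
This relation is preserved under mixtures. Put $\mu^w_v=2\mu_v$ if
$v\sim w$, and $\mu^w_v=0$ otherwise.

\begin{lemma}\label{l:random}
We have {\rm(a)} $U(H)\prec_0\mu$, {\rm(b)} $U(F_w)\prec_1\mu^w$, and,
for $n\ge2$ and $x\in F_w$,
$$
{\rm(c)}\qquad\xi(F_w,x)\prec_2\frac n{n-1}\Delta(x,\cdot)\mu^w.
$$
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, (a) and (b) reduce to
$2/3\le2^{-1/4}$. Since $\xi(H,x)$ chooses $F_w$ with probability
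$\nu_w(1-x\cdot w)$, (b) implies
\begin{equation}\label{e:bd}
\xi(H,x)\prec_1\Delta(x,\cdot)\mu\qquad(x\in H).
\end{equation}
In each representation below, the random variables are independent.

Let $H=H_1\times H_2$ and, say, $F_w=F_1\times H_2$. Taking the tensor
product of two vectors $\lambda$ multiplies the weights and adds the
indices $j$. This gives (a) and (b). The point $\xi(F_w,(x_1,x_2))$ is the
mixture of $(\xi(F_1,x_1),U(H_2))$ and $(U(F_1),\xi(H_2,x_2))$ with
probabilities $\frac{n_1-1}{n-1}$ and $\frac{n_2}{n-1}$. So (c) follows
from the induction hypothesis, \eqref{e:bd}, and the identity
$$
n\Delta(x,v)=n_1\Delta(x_1,v_1)+n_2\Delta(x_2,v_2).
$$
If $n_1=1$, the first component is absent and $\Delta(x_1,v_1)=0$.

Let $H=H_1\oplus H_2$, so that $F_w=\conv(F_1,F_2)$. For $v\in V_1$ we have
$\mu_v=\frac{n_1}n\mu_v^1$. Put $\theta=\frac{n_1+1}{n+1}$ and note that
$\theta\le\theta^{1/2}\le(n_1/n)^{1/4}$. By symmetry, it suffices to check
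(a) and (b) on $V_1$.

We have $U(F_w)\overset{d}{=}(tU(F_1),(1-t)U(F_2))$, where $t$ is
$\Be(n_1,n_2)$. Since $\E t=n_1/n$ and $\E t^2=\theta\,\E t$, we get (b).

For (a), we use two representations of $U(H)$. With probability $n_1/n$ we
use $(tU(H_1),(1-t)\xi(H_2,0))$, where $t$ is $\Be(n_1+1,n_2)$. Otherwise
we use $(t\xi(H_1,0),(1-t)U(H_2))$, where $t$ is $\Be(n_1,n_2+1)$. For
$v\in V_1$, this gives
$\E\lambda_v=\big(\frac{n_1}n\theta+\frac{n_2}n\frac{n_1}{n+1}\big)\mu^1_v=\mu_v$
and
$$
\frac{\E\lambda_v^2}{\mu_v(\mu_v^1)^{1/4}}
\le\theta\,\frac{n_1+2+\frac32n_2}{n+2}
\le\theta\Big(1+\frac{1-\theta}2\Big)\le\theta^{1/2}.
$$

Both sides of (c) are affine in $x$, so we may assume that $x\in F_1$.
Then $\xi(F_w,x)\overset{d}{=}(t\xi(F_1,x),(1-t)U(F_2))$, where $t$ is
$\Be(n_1-1,n_2)$, or $t=0$ if $n_1=1$. The means are as required because
$\E t=\frac{n_1-1}{n-1}$, while $\Delta(x,v)$ is the same as in $H_1$ for
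$v\in V_1$ and equals $1$ for $v\in V_2$. For the second moments, use
$\E t^2=\frac{n_1}n\E t$ and
$$
\frac{\E(1-t)^2}{\E(1-t)}=\frac{n_2+1}n\le\frac32\cdot\frac{n_2+1}{n+1}
\le\frac32\Big(\frac{n_2}n\Big)^{1/4}.
$$
This proves (c).
\end{proof}

By (b), $c_w$ is the centroid of $F_w$. By (c) and \eqref{e:polar}, for
every convex function $h$ on $F_w$ and every $x\in F_w$,
\begin{equation}\label{e:cone}
\E_wh\le\frac1nh(x)+\sum_{v\sim w}2\mu_v\Delta(x,v)h(v),
\end{equation}
with equality if $h$ is affine. Here $0\le\Delta\le2$ and
$\Delta(c_w,v)=1-1/n$.

\begin{lemma}\label{l:min}
If $h$ is convex on $F_w$, then $h\ge-4n\E_w|h|$. In particular,
$\|y\|_*\le4n\E_w|h|$ if $h(x)=x\cdot y$.
\end{lemma}

\begin{proof}
For $x\in F_w$, the set $\frac1nx+(1-\frac1n)F_w$ occupies at least $1/3$
of $F_w$. So the mean of $h$ over it is at least $-3\E_w|h|$. By convexity,
this mean is at most $\frac1nh(x)+\E_w|h|$. The second claim follows
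because $H=\conv(F_w,-F_w)$.
\end{proof}

\section{The linearized problem}

An \emph{admissible pair} $(f,g)$ consists of convex functions $f_w$ on
$F_w$, $w\in W$, and $g_v$ on $G_v$, $v\in V$, such that
$f_{-w}(-x)=f_w(x)$, $g_{-v}(-y)=g_v(y)$, and
$$
f_w(v)+g_v(w)\le0\qquad\text{whenever }v\sim w .
$$
Functions on different facets need not agree on common faces. One should
think of $f$ and $g$ as $\|\cdot\|_K-1$ and $\|\cdot\|_{K^*}-1$. A linear
operator $A$ produces a new admissible pair
$$
f^A_w(x)=f_w(x)-Ax\cdot w,\qquad g_v^A(y)=g_v(y)+Av\cdot y.
$$
Write $\E f=\sum_w\nu_w\E_wf_w$ and $\E g=\sum_v\mu_v\E_vg_v$, and put
$$
D=-n(\E f+\E g),\qquad d=\inf_A\big(-\min f^A-\min g^A\big)\ge0 .
$$
These are the linearizations of $\Prod(K)/\Prod(H)-1$ and $d_{BM}(K,H)-1$.
Neither changes when $(f,g)$ is replaced by $(f^A,g^A)$; for $D$, this
holds because $\sum_w\nu_wAc_w\cdot w=\sum_v\mu_vAv\cdot c_v$. Let
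$\kappa(H)$ be the best constant such that $D\ge\kappa(H)d$ for all
admissible pairs.

Subtracting supporting functions at the centroids, we write
$$
f_w(x)=x\cdot\ell_w+\bar f_w(x),\qquad g_v(y)=\ell_v\cdot y+\bar g_v(y),
$$
where $\bar f_w\ge0=\bar f_w(c_w)$, $\bar g_v\ge0=\bar g_v(c_v)$,
$\ell_{-w}=-\ell_w$ and $\ell_{-v}=-\ell_v$. Put
$\gamma(v,w)=-v\cdot\ell_w-\ell_v\cdot w$. For $v\sim w$, admissibility
means that
\begin{equation}\label{e:gamma}
\bar f_w(v)+\bar g_v(w)\le\gamma(v,w).
\end{equation}
An operator $A$ changes $\ell_w$ to $\ell_w-A^Tw$ and $\ell_v$ to
$\ell_v+Av$, and it preserves $\bar f$, $\bar g$ and $\gamma$.

\begin{lemma}\label{l:norm}
Let $0\le\mu'\le\mu$ and $0\le\nu'\le\nu$ be even weights, each of total
mass at least $1-\frac1{2n}$. After replacing $(f,g)$ by a suitable
$(f^A,g^A)$, we have $\Lambda\le6n^2\Sigma$, where
$$
\Lambda=\sum_w\nu'_w\|\ell_w\|_*+\sum_v\mu_v'\|\ell_v\|,\qquad
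\Sigma=\sum_w\sum_{v\sim w}2\mu'_v\nu'_w\gamma(v,w).
$$
\end{lemma}

\begin{proof}
The function $\gamma$ is odd in each variable and nonnegative for
$v\sim w$, so $\Sigma=\sum_{v,w}\mu_v'\nu_w'|\gamma(v,w)|$. Take
$Az=-\sum_v\mu_v'\zeta_v(z)\ell_v$, with $\zeta_v$ from Lemma
\ref{l:frame}. After the replacement,
$z\cdot\ell_w=-\sum_v\mu_v'\zeta_v(z)\gamma(v,w)$ for all $z$, whence
$\sum_w\nu_w'\|\ell_w\|_*\le2n\Sigma$. The dual form of Lemma
\ref{l:frame} gives
$$
\|\ell_v\|\le2n\sum_w\nu_w'|\ell_v\cdot w|
\le2n\sum_w\nu'_w\big(|\gamma(v,w)|+\|\ell_w\|_*\big).
$$
Thus $\Lambda\le(4n+4n^2)\Sigma\le6n^2\Sigma$.
\end{proof}

\begin{proposition}\label{p:rough}
For every admissible pair there is an operator $A$ such that
$\E|f^A|+\E|g^A|\le7n^2D$. Moreover, $\kappa(H)\ge m/(3n^2)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:norm} with $\mu'=\mu$ and $\nu'=\nu$. By \eqref{e:cone}
at the centroids and \eqref{e:gamma},
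$\E\bar f+\E\bar g\le(1-\frac1n)\Sigma$. Hence
$D=n(\Sigma-\E\bar f-\E\bar g)\ge\Sigma$. It follows that
$\E|f|+\E|g|\le\Lambda+\Sigma\le7n^2D$, and that
$d\le\max\|\ell_w\|_*+\max\|\ell_v\|\le\Lambda/(2m)\le3n^2D/m$.
\end{proof}

\section{Computation of the constant for the cube}

For a convex function $h$ on $Q=[-1,1]^k$, let $\E h$ be its mean over $Q$,
and let
$$
J(h)=2^{-k}\sum_{v\in\{\pm1\}^k}h(v)-\E h .
$$
We shall often use that the mean of a convex function over a simplex is at
most the average of its values at the vertices.

\begin{lemma}\label{l:HH}
There is an affine function $\ell$ such that
$0\le h-\ell\le J(h)/\kappa_{k+1}$ on $Q$.
\end{lemma}

\begin{proof}
Write $J=J(h)$. It suffices to prove that
\begin{equation}\label{e:gap}
\Omega:=\sum_v\alpha_vh(v)-h(x)\le J/\kappa_{k+1}
\end{equation}
whenever $x=\sum_v\alpha_vv$ is a convex combination of vertices. Indeed,
the least concave majorant $\hat h$ of $h$ then satisfies
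$\hat h-J/\kappa_{k+1}\le h$, and an affine function lies between these
two functions. Adding an affine function to $h$ changes neither $\Omega$
nor $J$.

\smallskip
\emph{The case $k\le2$.} For $k\le3$, we normalize $h$ so that its
restriction to the vertices is orthogonal to all affine functions. Then
$J=-\E h$, and the vertex average of $h$ on each facet is zero. Applying
\eqref{e:polar} to $Q$, we get
\begin{equation}\label{e:cubecone}
-h(x)\le(k+1)J+\sum_v\alpha_v\sum_{F\not\ni v}\E_Fh,
\end{equation}
where $F$ runs over the facets of $Q$ and $\E_F$ is the mean over $F$. For
$k=1$, this is \eqref{e:gap}. For $k=2$, we have $h(v)=bv_1v_2$ and
$\E_Fh\le0$. Cutting the square along the appropriate diagonal gives
$J\ge|b|/3$. Thus $\Omega\le|b|+3J\le6J$.

\smallskip
\emph{The case $k=3$.} Now
$$
h(v)=B(v)+av_1v_2v_3,\qquad B(v)=b_1v_2v_3+b_2v_1v_3+b_3v_1v_2 .
$$
Using the bound for squares on each facet in \eqref{e:cubecone}, we get
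\begin{equation}\label{e:r}
\Omega\le4J+\sum_v\alpha_vr(v),\qquad
r(v)=h(v)-\frac13\sum_{i=1}^3|b_i-av_i| .
\end{equation}
Let $h_0$ be the largest convex function with the same vertex values as
$h$, and let $J_0=J(h_0)\le J$. Each of the following dissections bounds
$\E h_0$ above by a weighted sum of vertex values.
\begin{itemize}
\item Four corner tetrahedra and a central one give the weights $1/24$ on
one parity class of vertices and $5/24$ on the other.
\item Six tetrahedra around the diagonal $[-v,v]$ give $1/4$ at $\pm v$ and
$1/12$ elsewhere.
\item The corner tetrahedra at $\pm v$ and the remaining octahedron give
$1/24$ at $\pm v$ and $11/72$ elsewhere. Here we average the three
triangulations of the octahedron.
\end{itemize}
These yield $|a|\le\frac32J_0$ and $-3J_0\le B(v)\le\frac92J_0$. Since
$2b_i$ and $-2b_i$ are both sums of two values of $B$, we also have
$|b_i|\le3J_0$. Note that $r(v)\le h(v)\le6J_0$.

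We claim that
\begin{equation}\label{e:pair}
2r(v)+r(u)\le12J_0\qquad(u\ne v).
\end{equation}
By symmetry, let $v=(1,1,1)$, and write $B=B(v)$. There are three cases.
\begin{itemize}
\item If $u=(-1,1,1)$, then $2h(v)+h(u)=B+a+2b_1\le12J_0$.
\item If $u=(1,-1,-1)$, then $\sum|b_i-a|\ge2b_1-B+a$ and
$\sum|b_i-au_i|\ge B+a$. So
$2r(v)+r(u)\le\frac43B+\frac23b_1+2a\le11J_0$.
\item If $u=-v$, then $\sum|b_i+a|\ge B+3a$. So
$2h(v)+r(u)\le\frac83B\le12J_0$.
\end{itemize}

If $\sum_u\alpha_ur(u)\le4J_0$, then $\Omega\le8J$ by \eqref{e:r}.
Otherwise, let $v$ maximize $r$; again we may take $v=(1,1,1)$. Then
$r(v)>4J_0$, and $\eps=1-\alpha_v<1/3$ by \eqref{e:pair}. From \eqref{e:r}
and \eqref{e:pair},
\begin{equation}\label{e:first}
\Omega\le4J+(1-3\eps)r(v)+12\eps J_0\le4J+6(1-\eps)J_0 .
\end{equation}
Since $r(v)\le B+a-|B/3-a|=\min(\frac43B,\frac23B+2a)$, we have $B>3J_0$
and $a>0$. Also $2b_i=B+B(v-2e_i)>0$.

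Let $T$ be the corner tetrahedron at $v$, and let $l$ be the affine
function equal to $h$ at the vertices of $T$. At the other four vertices of
$Q$, the values of $h-l$ are $4(b_i+a)$ and $4(B+a)$, which lie in
$[0,24J_0]$. Hence $h_0=l$ on $T$. Since $\eps<1/3$, we have $x\in T$. The
function $l-h$ is concave and nonnegative on $T$, and $T$ occupies $1/6$ of
$Q$. So $J-J_0=\E(h_0-h)\ge(l(x)-h(x))/24$, and therefore
$$
\Omega\le24\eps J_0+24(J-J_0).
$$
Adding four times \eqref{e:first}, we obtain $5\Omega\le40J$.

\smallskip
\emph{The case $k\ge4$.} This time we normalize so that $h\ge0=h(0)$. Let
$M_0=h(v_0)\ge M_1=h(v_1)$ be the two largest vertex values, where
$v_0\ne v_1$. We first construct a function $q\ge0$ on the vertices such
that $q(v_0),q(v_1)\ge(k+1)/2$ and
\begin{equation}\label{e:q}
k2^k\,\E_{\partial Q}\varphi\le\sum_v(k+1-q(v))\varphi(v)
\end{equation}
for every convex $\varphi$ on $Q$.

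By barycentric subdivision, $k\E_{\partial Q}\varphi$ is at most the sum
over $j=0,\dots,k-1$ of the averages of $\varphi$ at the centers of the
$j$-faces. For each $j$-face $F$, let $\chi_F\le1$ be a function on its
vertices that is orthogonal to affine functions. The center of $F$ is the
convex combination $2^{-j}\sum_{v\in F}(1-\chi_F(v))v$. So \eqref{e:q}
holds with
$$
q(v)=1+\sum_{j=0}^{k-1}\binom kj^{-1}\sum_{F\ni v,\ \dim F=j}\chi_F(v).
$$
We take $\chi_F=0$ unless stated otherwise.

Let $k\ge5$. For $j\ge3$, let $N_F$ consist of the points of
$\{v_0,v_1\}\cap F$ and their antipodes in $F$. Put $\chi_F=1$ on $N_F$ and
$\chi_F=-|N_F|/(2^j-|N_F|)$ elsewhere. Then
$q(v_0)=q(v_1)=k-2\ge(k+1)/2$. For any other vertex $v$, the average of
$|N_F|$ over the $j$-faces through $v$ is at most $4j/k$. Hence
$$
q(v)\ge1-\frac1k\sum_{j=3}^{k-1}\frac{4j}{2^j-4}
\ge1-\frac1k\Big(3+\frac43+k-5\Big)>0 .
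$$

Let $k=4$. We may assume that $v_0=(1,1,1,1)$ and that either
$v_1=(-1,-1,1,1)$ or the last three coordinates of $v_1$ are equal. In the
first case, put $\chi_F(z)=\frac12z_1z_2z_3z_4$ on the $2$-faces. On each
$3$-face, take whichever of $z_1z_2$, $z_3z_4$ involves two free
coordinates. This gives
$$
q(z)=1+\tfrac12(z_1z_2+z_3z_4+z_1z_2z_3z_4).
$$
In the second case, let $\chi_F$ be the average of $z_iz_l$ over the pairs
$2\le i<l\le4$ of coordinates free on $F$, if there are any. This gives
$$
q(z)=1+\tfrac12(z_2z_3+z_2z_4+z_3z_4).
$$
In both cases $q\ge1/2$ and $q(v_0)=q(v_1)=5/2$.

Now fix $t\in[0,1]$ and put $G=tM_0-h(tv_0)\in[0,M_0]$. Let $\varphi$ be
the largest convex function equal to $M_0-G$ at $v_0$ and to $h$ at the
other vertices. Triangulate $\partial Q$ without new vertices so that
$\varphi$ is affine on each simplex, and take cones with apex $0$. Split
each cone containing $v_0$ into two simplices at the point $tv_0$. Their
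relative volumes are $t$ and $1-t$, and $h(tv_0)+(1-t)M_0=\varphi(v_0)$.
Therefore $\E h\le\frac k{k+1}\E_{\partial Q}\varphi$, and \eqref{e:q} gives
\begin{equation}\label{e:G}
2^kJ\ge G+\sum_v\frac{q(v)}{k+1}\varphi(v)\ge\frac{M_0+M_1+G}2 .
\end{equation}

Put $\eps=1-\alpha_{v_0}$, so that $\Omega\le(1-\eps)M_0+\eps M_1-h(x)$. If
$\eps\ge1/2$, we are done. Otherwise, let
$\eps'=\sum_{u\ne\pm v_0}\alpha_u$ and choose
$$
t=\frac{1-2\eps+\eps'}{1+\eps'},\qquad\text{so that}\qquad
tv_0=\frac1{1+\eps'}\Big(x+\sum_{u\ne\pm v_0}\alpha_u(-u)\Big).
$$
Then $t\ge1-2\eps$ and $h(tv_0)\le h(x)+tM_1$. Thus
$G\ge(1-2\eps)(M_0-M_1)-h(x)$, and \eqref{e:G} gives $2^kJ\ge\Omega$.
\end{proof}

\begin{proposition}\label{p:cube}
$\kappa(B_\infty^n)\ge\kappa_n$ for all $n\ge2$.
\end{proposition}

\begin{proof}
Let $(f,g)$ be admissible. By Lemma \ref{l:HH}, choosing the rows of $A$
one at a time, we may assume that $0\le f\le a$, where
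$a=\max_iJ(f_{e_i})/\kappa_n$. Each $G_v$ is a simplex. Let $l_v$ be the
affine function on it with $l_v(w)=-f_w(v)$ for $w\sim v$. The function
$l_v-g_v$ is concave and nonnegative, so its maximum is at most
$b_v=n\E_v(l_v-g_v)$. Hence $g_v\ge-a-b_v$ and $d\le a+\max b_v$. Since
$b_{-v}=b_v$,
$$
D=\sum_{i=1}^nJ(f_{e_i})+2^{-n}\sum_vb_v\ge\kappa_na+2^{1-n}\max_vb_v .
$$
The last expression is at least $\kappa_nd$.
\end{proof}

\section{Computation of the constant for Hanner polytopes}

In this section we assume that $m\le n^{-30}$. Since $m\ge2^{-n}$, this
forces $n\ge200$. We first show that a few vertices of very small weight
can be almost eliminated from \eqref{e:cone}.

\begin{lemma}\label{l:remove}
Let $Z$ be a set of at most $8n$ vertices of $F_w$ with
$\sum_{v\in Z}\mu_v\le8nm$. Let $h\ge0$ be convex on $F_w$ with
$h(c_w)=0$, and put $S=\sum_{v\sim w,\,v\notin Z}2\mu_vh(v)$. Then, for
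every $x\in F_w$,
\begin{equation}\label{e:remove}
\E_wh\le\Big(1-\frac3{4n}\Big)S
+n^{-3}\sum_{v\in Z}2\mu_v\big(h(x)+\|v-x\|h(v)\big).
\end{equation}
\end{lemma}

\begin{proof}
We start by showing that
\begin{equation}\label{e:ball}
z\cdot w=1,\quad\|z-c_w\|\le\frac1{4n}\quad\Longrightarrow\quad
z\in F_w,\quad h(z)\le2S.
\end{equation}
Let $\mu'$ be $0$ on $Z\cup(-Z)$ and $\mu$ elsewhere, and put
$c'=\sum_{v\sim w}2\mu_v'v$. Then $\|z-c'\|\le\frac1{4n}+16nm\le\frac1{2n}$.
By Lemma \ref{l:frame},
$$
z=\sum_{v\sim w}2\mu_v'\big(1+\zeta_v(z-c')\big)v,\qquad
|\zeta_v(z-c')|\le1.
$$
The coefficients are nonnegative and add up to $z\cdot w=1$, which proves
\eqref{e:ball}.

By \eqref{e:polar} and Lemma \ref{l:random}(c), a uniform point of $F_w$
can be written as $U=(1-R)c_w+R\sum_{v\sim w}\lambda_vv$. Here $R$ is
$\Be(n-1,1)$ and independent of $\lambda$, while $\E\lambda_v=2\mu_v$ and
$\E\lambda_v^2\le\frac94\mu_v^{1/4}\cdot2\mu_v$. Allot to each $v\in Z$ the
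share $r=(1-R)/(8n)$ of the coefficient of $c_w$. If $p\in F_w$ and
$a=4n\lambda_v\|v-p\|\le r$, we can replace $v$ by $p$ in this convex
combination, because
$$
R\lambda_vv+rc_w=R\lambda_vp+az+(r-a)c_w
$$
for some $z$ as in \eqref{e:ball}. Given $\lambda$, the probability that
$a>r$ is at most $8n^2a=32n^3\lambda_v\|v-p\|$.

We replace $v$ by $c_w$ when this is allowed. Failing that, we replace it
by $x$ when this is allowed, and otherwise we keep it. Since
$\|v-p\|\le2$, convexity gives
$$
\E_wh\le\Big(1-\frac1n\Big)S+\sum_{v\in Z}\Big(16nS\,\E\lambda_v
+64n^3\E\lambda_v^2\,\big(h(x)+\|v-x\|h(v)\big)\Big).
$$
Finally, $16n\sum_{v\in Z}\E\lambda_v\le256n^2m\le\frac1{4n}$, and
$144n^3(8nm)^{1/4}\le243n^{-17/4}\le n^{-3}$.
\end{proof}

\begin{proposition}\label{p:hanner}
If $m\le n^{-30}$, then $\kappa(H)\ge2m$.
\end{proposition}

\begin{proof}
Let $(f,g)$ be admissible, and consider the convex hull of all points
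$$
\big(x\otimes w-v\otimes y,\ -f_w(x)-g_v(y)\big),\qquad
w\in W,\ x\in F_w,\ v\in V,\ y\in G_v .
$$
It is compact, so by the minimax theorem it contains $(0,d)$. Merging the
points on each facet by Jensen's inequality and symmetrizing, we obtain
even weights $\alpha_v,\beta_w\ge0$ with $\sum\alpha_v=\sum\beta_w=2$, and
points $x_w=-x_{-w}\in F_w$, $y_v=-y_{-v}\in G_v$, such that
\begin{gather}
\sum_w\beta_wx_w\otimes w=\sum_v\alpha_vv\otimes y_v,\label{e:tensor}\\
2d\le-\sum_w\beta_wf_w(x_w)-\sum_v\alpha_vg_v(y_v).\label{e:dual}
\end{gather}
Note that $\sum_{v\sim w}\alpha_v=\sum_{w\sim v}\beta_w=1$.

Fix $v$ and apply the functional
$x\otimes y\mapsto\frac12(x\cdot c_v)(v\cdot y)$ to \eqref{e:tensor}. The
left side becomes $1-\sum_{w\sim v}\beta_w\Delta(x_w,v)$. By \eqref{e:sep},
the right side differs from $\alpha_v$ by at most
$(1-\frac1n)(1-\alpha_v)$. This and the dual argument give
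\begin{align}
\frac{1-\alpha_v}n&\le\sum_{w\sim v}\beta_w\Delta(x_w,v)\le2(1-\alpha_v),
\label{e:al}\\
\frac{1-\beta_w}n&\le\sum_{v\sim w}\alpha_v\Delta(y_v,w)\le2(1-\beta_w).
\label{e:be}
\end{align}

Put $t_v=m\alpha_v/\mu_v\le\alpha_v$ and $s_w=m\beta_w/\nu_w\le\beta_w$. The
weights $\mu'_v=(1-t_v)\mu_v$ and $\nu_w'=(1-s_w)\nu_w$ have total mass
$1-2m$. We normalize $(f,g)$ by Lemma \ref{l:norm} with these weights. By
\eqref{e:tensor}, this does not affect \eqref{e:dual}. For $v\sim w$, let
$$
\Gamma_{vw}=s_w\Delta(x_w,v)+t_v\Delta(y_v,w)+(1-s_w)(1-t_v).
$$
This expression is symmetric under duality. We claim that, for each $w$,
\begin{equation}\label{e:col}
\E_w\bar f_w-\frac{s_w}n\bar f_w(x_w)\le\sum_{v\sim w}2\mu_v
\Big(\Gamma_{vw}-\frac{(1-s_w)(1-t_v)}{2n}\Big)\bar f_w(v).
\end{equation}

To prove this, write $s=s_w$ and $Z=\{v\sim w:t_v>\frac1{8n}\}$. Since
$\sum_{v\sim w}t_v\le1$ and $\sum_{v\sim w}\mu_vt_v=m$, Lemma
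\ref{l:remove} applies to $Z$ and $h=\bar f_w$. The bracket in
\eqref{e:col} is at least $s\Delta(x_w,v)+(1-s)\omega_v$, where
$$
\omega_v=1-\frac5{8n}\quad(v\notin Z),\qquad
\omega_v=t_v\Delta(y_v,w)+\frac{1-t_v}2\quad(v\in Z).
$$

Suppose first that $\beta_w<1/2$. Since $\Delta\le2$ and $t_v\le\alpha_v$,
\eqref{e:be} gives $t_v\Delta(y_v,w)+2(1-t_v)\ge\frac1{2n}$. So
$\omega_v\ge\frac1{8n}\ge2n^{-3}$ on $Z$. We get \eqref{e:col} by adding
$s$ times \eqref{e:cone} with $x=x_w$ to $1-s$ times \eqref{e:remove} with
$x=c_w$.

Suppose now that $\beta_w\ge1/2$. Then $s\ge m$, because $\nu_w\le1/2$. By
\eqref{e:sep} and \eqref{e:al}, $\|v-x_w\|\le8n(1-t_v)$ for $v\sim w$. We
take $x=x_w$ in both \eqref{e:cone} and \eqref{e:remove}. In the latter,
the coefficient of $h(x_w)$ is $\sigma/n$, where $\sigma\le16m/n\le m$.
Combine the two inequalities with the respective weights
$$
\frac{s-\sigma}{1-\sigma}\in[0,s]\qquad\text{and}\qquad\frac{1-s}{1-\sigma}.
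$$
The resulting coefficient of $h(x_w)$ is exactly $s/n$. Moreover,
$1-\frac3{4n}\le(1-\sigma)\omega_v$ off $Z$, and
$8n^{-2}(1-t_v)\le(1-\sigma)\omega_v$ on $Z$. This proves \eqref{e:col}.

For the linear part $l(x)=x\cdot\ell_w$, equality in \eqref{e:cone} gives
\begin{align*}
\E_wl-\frac snl(x_w)&=\sum_{v\sim w}2\mu_v\Gamma_{vw}l(v)
+2m\sum_{v\sim w}\alpha_v\big(1-s-\Delta(y_v,w)\big)l(v)\\
&\le\sum_{v\sim w}2\mu_v\Gamma_{vw}l(v)+6m(1-s)\|\ell_w\|_*,
\end{align*}
where we used \eqref{e:be} and $1-\beta_w\le1-s$. Add this to
\eqref{e:col}, sum over $w$ with the weights $\nu_w$, and add the dual
inequality for $g$. In view of \eqref{e:dual}, we obtain
\begin{align*}
\frac{2md-D}n\le{}&\sum_w\sum_{v\sim w}2\mu_v\nu_w\Gamma_{vw}\big(f_w(v)+g_v(w)\big)\\
&-\frac1{2n}\sum_w\sum_{v\sim w}2\mu_v'\nu_w'\big(\bar f_w(v)+\bar g_v(w)\big)+6m\Lambda .
\end{align*}
Since $f_w(v)+g_v(w)\le0$, we may replace $\mu_v\nu_w\Gamma_{vw}$ by the
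smaller number $\mu_v'\nu_w'/(2n)$. The right side then becomes
$-\frac1{2n}\Sigma+6m\Lambda$, which is at most
$(36n^2m-\frac1{2n})\Sigma\le0$.
\end{proof}

\section{Reduction to the linearized problem}

\begin{proposition}\label{p:red}
There is an absolute constant $C$ such that, for every Hanner polytope
$H\subset\rn$, $n\ge2$, and every origin-symmetric convex body $K$ with
$\delta=d_{BM}(K,H)-1\le n^{-2C}$,
$$
\Prod(K)\ge\Prod(H)\Big(1+\kappa(H)\,\delta\,\big(1-n^C\sqrt\delta\,\big)\Big).
$$
\end{proposition}

Since $\kappa(H)$ can be exponentially small, an additive error of order
$\delta^2$ in the volumes would not give a polynomial radius. We shall
bound the error by a small multiple of $D$ instead.

\begin{proof}
We write $a\lesssim b$ if $a\le n^{C'}b$ with an absolute constant $C'$.
The constants in $O(\cdot)$ are absolute. We assume that $\delta>0$ is
smaller than a sufficiently high fixed power of $1/n$, and we put
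$$
r=16n^4\delta,\qquad\rho=2r,\qquad\eta=8n\sqrt\rho .
$$

\emph{Step 1. The position of $K$.} For an operator $A$, define $L_A$
almost everywhere on $\partial H$ by $L_A(x)=Ax\cdot w$ for $x\in F_w$. By
the dual form of \eqref{e:frame} and Lemma \ref{l:min},
$$
\|A\|\le n\sum_w\nu_w\|A^Tw\|_*\le4n^2\E|L_A|.
$$
An $n^2$-dimensional subspace of a normed space is the range of a
projection of norm at most $n^2$. Hence there is a linear map $\Pi$ from
$L^1(\partial H)$ to operators such that $\Pi L_A=A$ and
$\|\Pi h\|\le4n^4\E|h|$.

We may assume that $\|x\|\le\|x\|_K\le(1+\delta)\|x\|$. For $\|A\|\le r$,
let $\phi_A(x)=\|x+Ax\|_K-1$ on $\partial H$. If
$x\in(1-2nr)F_w+2nrc_w$, then $x\cdot w'\le1-2r$ for all $w'\ne w$ by
\eqref{e:sep}, so $\|x+Ax\|=1+L_A(x)$. The remaining points have relative
measure at most $2n^2r$, and there this equality holds up to $2r$. Thus
$$
\|A-\Pi\phi_A\|\le4n^4\E|L_A-\phi_A|\le4n^4(2\delta+4n^2r^2)\le r .
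$$
By Brouwer's theorem, the map $A\mapsto A-\Pi\phi_A$ has a fixed point $A$.
Replace $K$ by $(I+A)^{-1}K$. The functions $\phi=\|\cdot\|_K-1$ on
$\partial H$ and $\psi=\|\cdot\|_{K^*}-1$ on $\partial H^*$ now satisfy
$$
\Pi\phi=0,\qquad|\phi|,|\psi|\le\rho .
$$
Put $N_w=\E_w|\phi|$, $N_v=\E_v|\psi|$ and $N=\E|\phi|+\E|\psi|$.

\smallskip
\emph{Step 2. An admissible pair.} If $q\in K^*$, then
$x\cdot(q-w)\le\phi(x)$ on $F_w$. By Lemma \ref{l:min} and the identity
$|a|=2a^+-a$,
\begin{equation}\label{e:qw}
\|q-w\|_*\le4n\big(2N_w-c_w\cdot(q-w)\big).
\end{equation}
For $x\in F_w$ and $y\in G_v$, let $x^\eta=(1-\eta)x+\eta c_w$ and
$y^\eta=(1-\eta)y+\eta c_v$. Define the convex functions
$$
f_w(x)=\phi(x^\eta)-2\eta N_w,\qquad g_v(y)=\psi(y^\eta)-2\eta N_v .
$$
Given $x\in F_w$, choose $q=w+q'\in K^*$ with
$x^\eta\cdot q=\|x^\eta\|_K$. Then
$\phi(x^\eta)=(1-\eta)x\cdot q'+\eta c_w\cdot q'$ and $x\cdot q'\le\rho$, so
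$-c_w\cdot q'\le2\rho/\eta$. Hence \eqref{e:qw} gives
\begin{equation}\label{e:qp}
\|q'\|_*\le\frac{16n\rho}\eta=\frac\eta{4n},\qquad
f_w(x)\le(1-\eta)x\cdot q'-\frac\eta{4n}\|q'\|_* .
\end{equation}
Let $v\sim w$. Take this $q$ for $x=v$, and the analogous $p=v+p'\in K$ for
$y=w$. Since $p\cdot q\le1$, we have
$v\cdot q'+p'\cdot w\le\|p'\|\|q'\|_*$. By \eqref{e:qp} and its dual,
$$
f_w(v)+g_v(w)\le\|p'\|\|q'\|_*-\frac\eta{4n}\big(\|p'\|+\|q'\|_*\big)\le0 .
$$
So $(f,g)$ is admissible. From now on, $D$ and $d$ refer to this pair.

\smallskip
\emph{Step 3. The volume product.} Given $v$, choose $p\in K$ with
$p\cdot c_v=1+\psi(c_v)$. By Lemma \ref{l:min}, $\psi(c_v)\ge-4nN_v$. The
dual of \eqref{e:qw} then gives $\|p-v\|\le20n^2N_v$, so that
$\phi(v)\le40n^2N_v$.

Write $U=U(F_w)$ as in \eqref{e:polar} with $x=c_w$. Conditioned on
$R\le1-\eta$, it has the law of $U^\eta$. The complementary event has
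probability at most $n\eta$. On that event, by Lemma \ref{l:random}(c), the
mean of $\phi(U)$ is at most
$$
\phi(c_w)^++\sum_{v\sim w}2\mu_v\phi(v)^+\le N_w+40n^2N .
$$
Since $\phi\ge-4nN_w$ on $F_w$, it follows that
$\E[\phi(U)-\phi(U^\eta)]\lesssim\eta(N_w+N)$. On the other hand,
$\phi(U^\eta)-\phi(U)\le\eta(N_w-\phi(U))$ by convexity, so the positive
part of this difference has mean at most $2\eta N_w$. These two bounds and
their duals yield
\begin{equation}\label{e:L1}
\E|\phi-f|+\E|\psi-g|\lesssim\eta N .
\end{equation}

Let $A$ be the operator from Proposition \ref{p:rough}. Then
$\|A\|=\|\Pi(L_A-\phi)\|\lesssim D+\eta N$. Since
$\E|f|+\E|g|\le7n^2D+2\|A\|$, we get $N\lesssim D+\eta N$, and hence
$N\lesssim D$. Integration in polar coordinates and Jensen's inequality
give
$$
\frac{\Prod(K)}{\Prod(H)}=\E(1+\phi)^{-n}\,\E(1+\psi)^{-n}
\ge e^{-n(\E\phi+\E\psi)}\ge1-n(\E\phi+\E\psi).
$$
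By \eqref{e:L1}, we conclude that
\begin{equation}\label{e:vol}
\Prod(K)/\Prod(H)\ge1+D\big(1-n^{C'}\sqrt\delta\,\big).
\end{equation}

\emph{Step 4. The distance.} Since $|f|,|g|\le2\rho$, we have $d\le4\rho$.
Adding a multiple of the identity to an almost optimal operator, we find a
new $A$ with $f^A\ge0$ and $g^A\ge-d-\eta\rho$. Evaluating at the vertices,
we get $\|A\|=\max_{v\sim w}|Av\cdot w|\le7\rho$.

The function $\Phi(x)=\|x-Ax\|_K-1$ is convex and is $O(\rho)$ on $F_w$.
Therefore, with $q$ as in Step 2,
\begin{align*}
\Phi(x)&\ge\Phi(x^\eta)-O(\eta\rho)
\ge\phi(x^\eta)-Ax^\eta\cdot q-O(\eta\rho)\\
&\ge f^A_w(x)-O(\eta\rho)\ge-O(\eta\rho).
\end{align*}
In the same way, $\|y+A^Ty\|_{K^*}\ge1-d-O(\eta\rho)$ on $\partial H^*$.
Since $(I-A)^{-1}=I+A+O(\rho^2)$ and $\rho\le\eta$, these inequalities give
$$
(1-d-O(\eta\rho))H\subset(I-A)^{-1}K\subset(1+O(\eta\rho))H .
$$
Thus $d\ge\delta-O(\eta\rho)\ge\delta(1-n^{C'}\sqrt\delta)$. Together with
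\eqref{e:vol} and $D\ge\kappa(H)d$, this proves the proposition.
\end{proof}

\section{The conclusion of the proofs}

Propositions \ref{p:rough}--\ref{p:red} give \eqref{e:main} and its
versions in Theorem \ref{t:hanner}(i) and (ii). If $n\ge10^6$, then
$m\le2^{-\sqrt n}\le n^{-30}$ by Lemma \ref{l:basic}. To prove sharpness,
we need a lower bound for the distance.

\begin{lemma}\label{l:test}
Let $K_\eps$ be origin-symmetric convex bodies converging to $H$ as
$\eps\to0$. Let $x=\sum_i\alpha_ix_i$ be a convex combination of points in
the relative interior of one facet of $H$. Then, for small $\eps$,
$$
d_{BM}(K_\eps,H)\,\|x\|_{K_\eps}\ge\sum_i\alpha_i\|x_i\|_{K_\eps}.
$$
\end{lemma}

\begin{proof}
Take a linear image $H_\eps$ of $H$ such that
$K_\eps\subset H_\eps\subset d_{BM}(K_\eps,H)K_\eps$. The polytopes
$H_\eps^*$ converge to $H^*$ and have the same number of vertices as $H^*$.
So exactly one vertex of $H^*_\eps$ lies near each vertex of $H^*$. Hence,
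for small $\eps$, the norm of $H_\eps$ is linear on the convex hull of the
points $x_i$. Thus $\|x\|_{H_\eps}=\sum_i\alpha_i\|x_i\|_{H_\eps}$, and the
two inclusions give the claim.
\end{proof}

We first show that $\st(H)\le2m$. Since $\st(H^*)=\st(H)$, we may assume
that $m=\nu_w$ for some $w$. Let
$$
K_\eps=\conv\big(H,\pm(1+\eps)c_w\big).
$$
For small $\eps$, this is $H$ with two pyramids attached, and
$K_\eps^*\subset H^*$. So $\Prod(K_\eps)\le(1+2m\eps)\Prod(H)$. Fix
$\tau\in(0,1)$. The point $c_w$ has $K_\eps$-norm $1/(1+\eps)$. It is a
convex combination of the points $(1-\tau)v+\tau c_w$, $v\sim w$, each of
which has $K_\eps$-norm $1-\tau+\tau/(1+\eps)$. By Lemma \ref{l:test},
$d_{BM}(K_\eps,H)\ge1+(1-\tau)\eps$ for small $\eps$. Letting $\tau\to0$,
we get $\st(H)\le2m$. This completes the proof of Theorem
\ref{t:hanner}(i) and (ii), and of Theorem \ref{t:cube} for $n\ne3$.

Next, let $H=B_1^{n-1}\times[-1,1]$ and
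$$
K_\eps=\{(x,t):x\in B_1^{n-1},\ |t|+\eps|x_1|\le1\}.
$$
Then $\vol_n(K_\eps)=(1-\eps/n)\vol_n(H)$. The section of $K_\eps^*$ at
height $t\in[0,1]$ is the box $(1-t)B_\infty^{n-1}+\eps t[-e_1,e_1]$, so
$\vol_n(K_\eps^*)=(1+\frac\eps{n-1})\vol_n(H^*)$. Lemma \ref{l:test},
applied to the points $(\pm(1-\tau)e_1,1)$ and their midpoint, again gives
$d_{BM}(K_\eps,H)\ge1+(1-\tau)\eps$. Hence
$$
\st\big(B_1^{n-1}\times[-1,1]\big)\le\frac1{n(n-1)} .
$$
For $n=3$, this polytope is a parallelepiped, which completes the proof of
Theorem \ref{t:cube}. For $n=3,4,5$, the bound is less than $2^{1-n}$.

Now let $n\ge300$. If $m>n^{-30}$, then $\st(H)\ge n^{-32}/3>2^{1-n}$.
Otherwise $\st(H)=2m$, and Lemma \ref{l:basic} gives the rest of Theorem
\ref{t:hanner}(iii).

Finally, we prove the Corollary. For $n=2,3$, every Hanner polytope is a
linear image of $B_\infty^n$ or $B_1^n$. So in all the stated dimensions,
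the minimum of $\st(H)$ over the finitely many Hanner polytopes is
$\kappa_n$. By \cite[Theorem 1.1]{O} and compactness of the Banach--Mazur
compactum, the supremum in the Corollary tends to $1$ as $\eps\to0$. By
the definition of $\st(H)$, it is therefore at most
$1+\eps/\kappa_n+o(\eps)$. The matching lower bound is given by the first
family above with $H=B_1^n$ when $n\ne3$, and by the second family when
$n=3$. \qed

\end{document}
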